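\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumptions}[theorem]{Assumptions}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}

\title{Chaos in gradient systems driven by additive Brownian\\ or fractional noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Flandoli, Gess and Scheutzow asked whether every gradient system with additive Brownian noise is weakly asymptotically stable, and therefore weakly synchronized by the noise. We show that this fails in every dimension $n\geq 3$, and that it also fails for fractional noise of any Hurst parameter $H\in(0,1)$. We construct smooth potentials, quadratic outside a compact set, for which the top Lyapunov exponent is positive and any two distinct solutions stay apart in probability. The same potentials yield chaotic gradient systems of stochastic reaction-diffusion equations. The proof rests on a separation of time-scales and on an explicit averaging estimate, which is uniform in time and does not use the Markov property.
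\end{abstract}

\section{Introduction}

The purpose of this paper is to show that additive noise need not synchronize a gradient system. We consider in $\R^n$ the equation
\begin{equation}\label{sde}
\dd X=-\nabla V(X)\,\dd t+\sigma\,\dd B,\qquad X_0=x,
\end{equation}
where $V$ is a confining potential, $\sigma>0$, and $B$ is a standard $n$-dimensional fractional Brownian motion with Hurst parameter $H\in(0,1)$. The solution is denoted by $\varphi_t(x)$. Synchronization means that solutions driven by the same noise approach each other. The classical example is the double well $V(x)=\frac14|x|^4-\frac12|x|^2$, see \cite{CF,FGS}.

For $H=\frac12$, Flandoli, Gess and Scheutzow \cite{FGS} proved weak synchronization for general potentials with a finite Gibbs measure $\mu\propto e^{-2V/\sigma^2}$, under the additional hypothesis of \emph{weak asymptotic stability}. This local condition, recalled in Definition~\ref{def:was}, holds if the top Lyapunov exponent is negative. They left open whether it is always satisfied for gradient systems. A positive answer is plausible, since the sum of the Lyapunov exponents is
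\[
-\int\Delta V\,\dd\mu=-\frac{2}{\sigma^2}\int|\nabla V|^2\,\dd\mu<0 .
\]
In particular there is no counterexample for $n=1$.

We show that the answer is negative. By Theorem~\ref{main}, for every $n\ge3$, $H\in(0,1)$ and $\sigma>0$ there is a smooth potential, equal to a positive multiple of $|x|^2$ outside a compact set, such that for all $x\neq y$ and $v\neq0$
\begin{equation}\label{intro:result}
\liminf_{t\to\infty}\frac1t\log|D\varphi_t(x)v|>0\quad\text{a.s.},
\qquad
\lim_{\delta\to0}\ \sup_{t\ge0}\ \P\big(|\varphi_t(x)-\varphi_t(y)|\le\delta\big)=0 .
\end{equation}
There are also explicit analytic examples. For $n=3$ and $\sigma=1$ one can take
\[
V(x)=\frac{\eps}{\sqrt8}\sum_{j=0}^{7}\cos\Big(x_1\cos\frac{j\pi}4+x_2\sin\frac{j\pi}4+\frac{x_3}6\Big)+\frac{\kappa\eps^2}{2}|x|^2
\]
with a suitable $\kappa=\kappa(H)>0$ and any sufficiently small $\eps>0$. Theorem~\ref{main:spde} extends \eqref{intro:result} to gradient systems of SPDEs, including the case of space-time white noise.

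Our approach shares its separation of time-scales with the work of Bl\"omker and Neam\c tu \cite{BN} on amplitude equations with fractional noise. They separate the dynamics into a part evolving on the time-scale $T=\eps^2t$ and a fast, rough part. Products of the two are averaged explicitly, by integrating the fast factor first and using the regularity of the slow one. In our setting the \emph{difference of two solutions} is the amplitude, while the position serves as the fast variable. In \cite{BN} the averaged product is an error term and is bounded by a Young estimate. Here its leading part decides the sign of the Lyapunov exponent, so we have to compute it, with an error that does not grow in time. This is done in Lemma~\ref{averaging}, where an expansion on a moving time window takes the place of the Young estimate.

The resulting amplitude equation is driven by Brownian motions for every $H$, and its noise coefficients are gradient fields. For isotropic flows of this type the top exponent is positive only in dimensions $n\ge5$, by results of Le Jan \cite{LJ} and Baxendale and Harris \cite{BH}. We reach $n=3$ by placing the frequencies of the potential close to a hyperplane and measuring distances in an adapted norm.

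Earlier results on \eqref{sde} give conditions for stability. For $H=\frac12$, the top exponent is shown to be negative in \cite{FGS} for a class of radial potentials, for small noise if the global minima are non-degenerate, and for large noise if $V$ is uniformly convex outside a compact set. See also \cite{Tearne} for small noise and \cite{CS} for order-preserving systems. Gess and Tsatsoulis \cite{GT} treat gradient systems of SPDEs with small noise. Synchronization for $H\neq\frac12$ is studied by Blessing and Ghani Varzaneh \cite{BV}. Chaos induced by additive noise is known for non-gradient drifts with shear \cite{CE}.

The closest precursor of \eqref{intro:result} that we know is due to Burdzy, Chen and Pal \cite{BCP}. They proved that two synchronously coupled reflected Brownian motions outside a small ball in a three-dimensional torus do not approach each other. We are not aware of an earlier example of the form \eqref{sde}, for any value of $H$. On the technical side, second-order averaging goes back to Khasminskii \cite{Kh}. The decay of oscillatory functions along fractional Brownian paths is exploited in \cite{CG}, and conditioning on the past of the noise is used for fractional averaging in \cite{HL,LS}.

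Our method does not decide the case $n=2$. For $H=\frac12$, this case is a smooth counterpart of the problem of Burdzy, Chen and Jones \cite{BCJ} on synchronous couplings in planar domains.

The paper is organized as follows. Section~\ref{s:fbm} records the facts on fractional Brownian motion that we use. In Section~\ref{s:ass} we define the potential and derive the amplitude equation formally. Section~\ref{s:main} contains the averaging estimate and the main theorems. Two appendices supply an algebraic inequality and a bound on stochastic convolutions.

\section{Fractional Brownian motion}\label{s:fbm}

We work on the canonical space of a sequence $W,W^1,W^2,\dots$ of independent two-sided Wiener processes in $\R^n$. The $W^j$ are needed only for the SPDE. The Wiener shift $(\vartheta_t)_{t\in\R}$ preserves $\P$ and is ergodic. We let $\cF_s$ be generated by all increments before time $s$, and write $\E_s=\E[\,\cdot\,|\cF_s]$. Following \cite{MvN}, we set
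\[
B_t=\alpha_H\int_\R\big((t-\tau)_+^{H-1/2}-(-\tau)_+^{H-1/2}\big)\,\dd W_\tau ,
\]
where $\alpha_H$ is chosen so that each component of $B_t$ has variance $|t|^{2H}$. Then $B_{s+r}-B_s=B_r\circ\vartheta_s$. For $r\ge s$ we split
\[
B_r-B_s=\bar B^s_r+\tilde B^s_r,\qquad \tilde B^s_r=\alpha_H\int_s^r(r-\tau)^{H-1/2}\,\dd W_\tau .
\]
The process $\bar B^s$ is $\cF_s$-measurable, and $\tilde B^s$ is independent of $\cF_s$.

\begin{lemma}\label{lem:fbm}
Let $\ell>0$, $t=s+\ell$ and $0\le\tau\le\ell$.
\begin{itemize}
\item[1)] If $k,l\in\R^n$ with $k\ne0$ and $k+l\neq0$, then
\[
\operatorname{Var}\big(k\cdot\tilde B^s_t+l\cdot\tilde B^s_{t-\tau}\big)\ge c\,\ell^{2H},\qquad c=c(k,l,H)>0.
\]
\item[2)] Let $\bar v(\tau,\ell)$ be the variance of a component of $\bar B^s_t-\bar B^s_{t-\tau}$. Then each component of $\tilde B^s_t-\tilde B^s_{t-\tau}$ has variance $\tau^{2H}-\bar v(\tau,\ell)\ge c\,\tau^{2H}$, with $c=c(H)>0$. Moreover $\bar v(\tau,\ell)\to0$ as $\ell\to\infty$ for fixed $\tau$.
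\end{itemize}
\end{lemma}

\begin{proof}
1) By scaling we may take $\ell=1$. The variance is continuous in $\tau\in[0,1]$. It is positive for $\tau=0$ because $k+l\neq0$. It is positive for $\tau>0$ because the increments of $W$ on $(t-\tau,t)$ enter only the first summand.

2) The two variances add up to $\tau^{2H}$, and the increments of $W$ on $(t-\tau,t)$ contribute $\alpha_H^2\tau^{2H}/(2H)$ to the second one. Finally,
\[
\bar v(\tau,\ell)=\alpha_H^2\int_\ell^\infty\big(r^{H-1/2}-(r-\tau)^{H-1/2}\big)^2\,\dd r
\]
is the tail of a convergent integral.
\end{proof}

\section{Notation and assumptions}\label{s:ass}

From now on $n\ge3$, $m=n-1$ and $\sigma=1$. The last choice is no restriction: if $X$ solves \eqref{sde} with intensity $1$, then $\sigma X$ solves it with intensity $\sigma$ and potential $\sigma^2V(\cdot/\sigma)$.

\begin{assumptions}[Frequencies]\label{ass:K}
The set $\cK\subset\R^n$ consists of the vectors $k=(\omega,\frac16)$, where $\omega\in\R^m$ is one of the following:
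\begin{itemize}
\item one of the $2m$ signed coordinate vectors, with weight $p_k=\frac1{m(m+2)}$;
\item one of the $2^m$ vectors $m^{-1/2}(\pm1,\dots,\pm1)$, with weight $p_k=\frac{m}{2^m(m+2)}$.
\end{itemize}
We set $U(x)=\sum_{k\in\cK}\sqrt{p_k}\cos(k\cdot x)$ and $b=-\nabla U$.
\end{assumptions}

The weights sum to one, the sets $\cK$ and $-\cK$ are disjoint, and $|k|^2=\frac{37}{36}$ for all $k\in\cK$. We put
\[
c_H=\int_0^\infty e^{-|k|^2\tau^{2H}/2}\,\dd\tau .
\]
With $\cK^\pm=\cK\cup(-\cK)$ and $p_{-k}=p_k$ we have
\[
b(x)=\sum_{k\in\cK^\pm}b_ke^{ik\cdot x},\qquad b_k=\frac{\sqrt{p_k}}{2i}\,k .
\]

Tangent vectors and differences of solutions are treated together, by means of an index $h\in\{0,1\}$. Define
\[
\Gamma_0(x,z)=Db(x)z,\qquad \Gamma_1(x,z)=b(x+z)-b(x).
\]
Then $\Gamma_h(x,z)=\sum_{k\in\cK^\pm}b_k\gamma_k(z)e^{ik\cdot x}$, where $\gamma_k(z)=ik\cdot z$ if $h=0$ and $\gamma_k(z)=e^{ik\cdot z}-1$ if $h=1$. Writing $\partial_k=k\cdot\nabla_z$, we introduce
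\begin{equation}\label{def:g}
\begin{gathered}
Q=\operatorname{diag}(1,\dots,1,27),\qquad \Psi(z)=\tfrac12\log(z\cdot Qz),\\
g_h(z)=\frac{c_H}2\sum_{k\in\cK}p_k|\gamma_k(z)|^2\,\partial_k^2\Psi(z).
\end{gathered}
\end{equation}
Lemma~\ref{lem:positive} provides constants $\kappa>0$ and $r_0\in(0,1]$ such that
\begin{equation}\label{g:positive}
g_h(z)\ge4\kappa\qquad\text{whenever } z\neq0 \text{ and } h|z|\le r_0 .
\end{equation}

\begin{assumptions}[Potential]\label{ass:V}
Fix $\chi\in C_c^\infty(\R^n)$ with $\chi=1$ on the unit ball. For $\eps\in(0,1]$ and $R\in[1,\infty]$ let
\[
V(x)=\eps\,\chi(x/R)\,U(x)+\frac a2|x|^2,\qquad a=\kappa\eps^2 .
\]
The value $R=\infty$ means that no cut-off is applied.
\end{assumptions}

The cut-off, and later the non-constant modes of the SPDE, will be absorbed into residual terms of the following kind.

\begin{assumptions}[Residuals]\label{ass:res}
The processes $X$ and $Z$ are continuous and adapted, have deterministic initial values with $Z_0\ne0$, and satisfy
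\begin{align}
\dd X&=\big[\eps b(X)-aX+\rho\big]\dd t+\dd B,\label{eq:X}\\
\dot Z&=\eps\Gamma_h(X,Z)-aZ+|Z|\rho' .\label{eq:Z}
\end{align}
Here $\rho,\rho'$ are progressively measurable. There are a constant $C_1$, a deterministic time $t_0\ge0$ and an integrable random variable $\xi\ge0$ such that
\[
|\rho_t|+|\rho_t'|\le C_1\eps\quad\text{for } t\ge0,\qquad
|\rho_t|+|\rho_t'|\le\eps^2\,\xi\circ\vartheta_t\quad\text{for } t\ge t_0 .
\]
\end{assumptions}

The constants $c$ and $C$, those implicit in $\cO(\cdot)$, and the meaning of ``$\eps$ small'' depend only on $n$, $H$, $\chi$ and $C_1$.

\paragraph{Formal derivation of the main result.}
Suppose that the residuals vanish. On times of order one, $X$ follows the noise, while $Z$ changes only by a relative amount $\eps$. The factors $e^{ik\cdot X}$ in $\Gamma_h$ average to zero, so the first visible effect occurs on the slow time-scale $T=\eps^2t$. There the integrated fast factors behave like Brownian motions.

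Two drift corrections appear, one from the response of $X$ to the potential and one from the response of $Z$. They cancel exactly, which leads to the It\^o equation
\begin{equation}\label{amplitude}
\dd Z=-\kappa Z\,\dd T+\sqrt{c_H}\sum_{k\in\cK}\sqrt{p_k}\,|\gamma_k(Z)|\,k\,\dd\beta_k(T)
\end{equation}
with independent real Brownian motions $\beta_k$. Along this amplitude equation, $\Psi(Z)$ has drift $g_h(Z)-\kappa$. By \eqref{g:positive}, small differences therefore grow.

Convergence to \eqref{amplitude} on bounded intervals would not suffice for a statement about $t\to\infty$ at fixed $\eps$. We shall instead estimate the drift of $\Psi(Z)$ directly, and \eqref{amplitude} is not used in the proofs.

\section{The problem and the main results}\label{s:main}

We first recall the property in question.

\begin{definition}[\cite{FGS}]\label{def:was}
The flow $\varphi$ is \emph{weakly asymptotically stable} on a non-empty open set $O$ if there are deterministic times $t_j\to\infty$ and an event $A$ with $\P(A)>0$ such that $\mathbf 1_A|\varphi_{t_j}(x)-\varphi_{t_j}(y)|\to0$ in probability for all $x,y\in O$.
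\end{definition}

The argument has three parts: a priori bounds, averaging on a window of length
\[
\ell=\eps^{-1/4},
\]
and the passage to infinite time. Assumptions~\ref{ass:K}--\ref{ass:res} are in force until the end of Proposition~\ref{longtime}.

\paragraph{A priori bounds.}

\begin{lemma}\label{apriori}
Let $\eps$ be small.
\begin{itemize}
\item[1)] We have $|\dot Z|\le C\eps|Z|$. In particular $Z$ never vanishes, and $|Z_r-Z_s|\le\frac12|Z_s|$ for $|r-s|\le\ell$.
\item[2)] There is a random variable $\Xi\ge0$ with $a\,\E\Xi\le C(\eps+\eps^{2-2H})$ such that, after enlarging $t_0$ in dependence on $\eps$ and $|X_0|$,
\[
|X_t|\le\Xi\circ\vartheta_t\qquad\text{for } t\ge t_0 .
\]
The same $\Xi$ works for every solution of \eqref{eq:X} with $|\rho|\le C_1\eps$.
\end{itemize}
\end{lemma}

\begin{proof}
The first claim follows from $|\Gamma_h(x,z)|\le C|z|$ and $\eps\ell\to0$. Variation of constants and Lemma~\ref{lem:conv} give
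\[
|X_t|\le e^{-at}|X_0|+C\eps/a+3\,\Theta_a\circ\vartheta_t ,\qquad \E\Theta_a\le Ca^{-H}.
\]
Thus we can take $\Xi=C/\eps+3\Theta_a$.
\end{proof}

\paragraph{Averaging.}
Since $z\cdot\nabla\Psi(z)=1$, the derivative $F_t=\frac{\dd}{\dd t}\Psi(Z_t)$ is
\begin{equation}\label{def:F}
F_t=\eps f(X_t,Z_t)-a+|Z_t|\nabla\Psi(Z_t)\cdot\rho_t',
\end{equation}
where
\[
f(x,z)=\nabla\Psi(z)\cdot\Gamma_h(x,z)=\sum_{k\in\cK^\pm}f_k(z)e^{ik\cdot x},\qquad
f_k=\frac{\sqrt{p_k}}{2i}\,\gamma_k\,\partial_k\Psi .
\]
In particular $|F_t|\le C\eps$. The next lemma shows that the conditional mean of $F$ is of order $\eps^2$ only, and identifies it.

\begin{lemma}\label{averaging}
For small $\eps$ there is a random variable $\eta\ge0$ such that, for all $s\ge t_0$,
\[
\big|\E_sF_{s+\ell}-\eps^2\big(g_h(Z_s)-\kappa\big)\big|\le\eps^2\,\eta\circ\vartheta_s
\qquad\text{a.s. on }\{h|Z_s|\le r_0\}.
\]
It satisfies $\E\eta\le o(1)+C\,\E\xi$, where $o(1)\to0$ as $\eps\to0$ and depends only on $\eps,n,H,C_1$.
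\end{lemma}

\begin{proof}
Put $t=s+\ell$ and $z=Z_s$, and work on the event $\{h|z|\le r_0\}\in\cF_s$. At all points $(x,z')$ with $|z'-z|\le|z|/2$ we have
\begin{equation}\label{derivatives}
|\nabla_x^i\nabla_z^jf|\le C|z|^{-j}\quad(i+j\le2),\qquad
|\Gamma_h|+|\nabla_x\Gamma_h|\le C|z|,\qquad|\nabla_z\Gamma_h|\le C .
\end{equation}

\emph{Step 1: expansion on the window.} For $r\in[s,t]$ define
\[
Y_r=X_s-a(r-s)X_s+B_r-B_s ,
\]
which is Gaussian given $\cF_s$. Let
\[
\cR=a\ell+\int_s^t\big(a|X_r-X_s|+|\rho_r|+|\rho_r'|\big)\,\dd r .
\]
By \eqref{eq:X}, \eqref{eq:Z} and Lemma~\ref{apriori},
\begin{align*}
X_r&=Y_r+\eps\int_s^rb(X_\tau)\,\dd\tau+\cO(\cR),\\
Z_r&=z+\eps\int_s^r\Gamma_h(X_\tau,Z_\tau)\,\dd\tau+\cO(|z|\cR).
\end{align*}
Hence $|X_r-Y_r|+|Z_r-z|/|z|\le C(\eps\ell+\cR)$. Inserting this into the integrals gives
\[
|X_t-\hat X|+|Z_t-\hat Z|/|z|\le C(\eps^2\ell^2+\cR),
\]
where
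\[
\hat X=Y_t+\eps\int_s^tb(Y_r)\,\dd r,\qquad \hat Z=z+\eps\int_s^t\Gamma_h(Y_r,z)\,\dd r .
\]
Both $Z_t$ and $\hat Z$ lie within distance $|z|/2$ of $z$. By \eqref{derivatives} we may replace $f(X_t,Z_t)$ by $f(\hat X,\hat Z)$ and expand around $(Y_t,z)$. This yields
\begin{equation}\label{expansion}
f(X_t,Z_t)=f(Y_t,z)+\eps\sum_{k,l\in\cK^\pm}A_{k,l}(z)\int_0^\ell e^{ik\cdot Y_t+il\cdot Y_{t-\tau}}\,\dd\tau+\cO(\eps^2\ell^2+\cR),
\end{equation}
with the bounded coefficients
\[
A_{k,l}=if_k\,k\cdot b_l+\gamma_l\,b_l\cdot\nabla f_k .
\]

\emph{Step 2: the fast factors.} Lemma~\ref{lem:fbm}\,1), applied with $l=0$ and with $l\in\cK^\pm\setminus\{-k\}$, gives
\[
|\E_sf(Y_t,z)|\le Ce^{-c\ell^{2H}},\qquad
\big|\E_se^{ik\cdot Y_t+il\cdot Y_{t-\tau}}\big|\le e^{-c\ell^{2H}}\quad(l\neq-k).
\]
For $l=-k$ we have the exact formula
\[
\E_se^{ik\cdot(Y_t-Y_{t-\tau})}
=\exp\Big(ik\cdot\big(\bar B^s_t-\bar B^s_{t-\tau}-a\tau X_s\big)-\tfrac12|k|^2\big(\tau^{2H}-\bar v(\tau,\ell)\big)\Big).
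\]
By Lemmas~\ref{lem:fbm}\,2) and~\ref{apriori}, it follows that
\[
\Big|\int_0^\ell\E_se^{ik\cdot(Y_t-Y_{t-\tau})}\,\dd\tau-c_H\Big|\le C\,\eta_1\circ\vartheta_s ,
\]
where
\[
\eta_1=\int_0^\ell e^{-c\tau^{2H}}\big(|\bar B^0_\ell-\bar B^0_{\ell-\tau}|+\bar v(\tau,\ell)+\tau a\Xi\big)\,\dd\tau+\int_\ell^\infty e^{-c\tau^{2H}}\,\dd\tau .
\]
We know that $\bar v(\tau,\ell)\le\tau^{2H}$, that $\bar v(\tau,\ell)\to0$, and that $a\E\Xi\to0$. Dominated convergence therefore shows that $\E\eta_1\to0$ as $\eps\to0$.

\emph{Step 3: the resonant terms.} As $b_{-k}=-b_k$ and $\gamma_{-k}=\overline{\gamma_k}$,
\[
A_{k,-k}=\frac{p_k}4\Big[\big(i|k|^2\gamma_k+\overline{\gamma_k}\,\partial_k\gamma_k\big)\partial_k\Psi+|\gamma_k|^2\partial_k^2\Psi\Big].
\]
If $h=0$, then $\partial_k\gamma_k=i|k|^2$ and $\overline{\gamma_k}=-\gamma_k$. If $h=1$, then $\partial_k\gamma_k=i|k|^2e^{ik\cdot z}$ and $\overline{\gamma_k}e^{ik\cdot z}=-\gamma_k$. In both cases the coefficient of $\partial_k\Psi$ vanishes. Consequently
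\[
c_H\sum_{k\in\cK^\pm}A_{k,-k}(z)=g_h(z).
\]

\emph{Step 4: the remainder.} For $r\in[s,t]$,
\[
|X_r-X_s|\le|B_r-B_s|+\int_s^t\big(C\eps+a\,\Xi\circ\vartheta_\tau\big)\,\dd\tau .
\]
Together with the bound on the residuals, this gives $\cR\le\cR^*\circ\vartheta_s$ for a random variable $\cR^*$ with
\[
\E\cR^*\le C\eps^2\ell^2+\eps^2\ell\,\E\xi .
\]
The last term in \eqref{def:F} is at most $C\eps^2\,\xi\circ\vartheta_t$ in absolute value. Taking $\E_s$ in \eqref{def:F} and \eqref{expansion}, we obtain the assertion with
\[
\eta=C\Big(\eps\ell^2+(\eps^{-1}+\ell)e^{-c\ell^{2H}}+\eta_1+\eps^{-1}\E_0\cR^*+\E_0[\xi\circ\vartheta_\ell]\Big).
\]
The bound on $\E\eta$ follows from $\ell=\eps^{-1/4}$.
\end{proof}

\paragraph{Long times.}

\begin{proposition}\label{longtime}
There are $\eps_0,\xi_0>0$, depending only on $n,H,C_1$, such that the following holds if $\eps\le\eps_0$ and $\E\xi\le\xi_0$.
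\begin{itemize}
\item[1)] If $h=0$, then $\liminf_{t\to\infty}t^{-1}\log|Z_t|\ge2\kappa\eps^2$ almost surely.
\item[2)] If $h=1$, then $\lim_{\delta\to0}\sup_{t\ge0}\P(|Z_t|\le\delta)=0$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose $\eps_0$ and $\xi_0$ so that $\E\eta\le\kappa$ and $2\ell|F_t|\le1$. Let $t_1=t_0+\ell$. For $r\ge t_1$ let $\hat F_r$ be a jointly measurable version of $\E_{r-\ell}F_r$. By Lemma~\ref{averaging} and \eqref{g:positive}, almost surely and for almost all $r\geq t_1$,
\begin{equation}\label{drift}
\hat F_r\ge\eps^2\big(3\kappa-\eta\circ\vartheta_{r-\ell}\big)\qquad\text{if } h|Z_{r-\ell}|\le r_0 .
\end{equation}
For $t_1\le s\le t$ we write
\begin{equation}\label{decomposition}
\Psi(Z_t)-\Psi(Z_s)=\int_s^t\hat F_r\,\dd r+M_{s,t},\qquad M_{s,t}=\int_s^t(F_r-\hat F_r)\,\dd r .
\end{equation}

We first control $M$. The variable $D_j=M_{t_1+j\ell,\,t_1+(j+1)\ell}$ is bounded by $1$ and is $\cF_{t_1+(j+1)\ell}$-measurable. Its conditional mean given $\cF_{t_1+(j-1)\ell}$ vanishes. Thus the $D_j$ with even index form a martingale difference sequence, and so do those with odd index. By Azuma's inequality, a sum of $N$ consecutive $D_j$ exceeds $K$ in absolute value with probability at most $4e^{-K^2/(8N)}$. The Borel--Cantelli lemma gives $M_{t_1,t}/t\to0$ almost surely.

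Next set $S_t=\sup_{t_1\le s\le t}\big(|M_{s,t}|-a(t-s)\big)$. Up to an error of at most $2$, the variable $M_{s,t}$ is the sum of the last $N$ complete blocks before $t$, for some $N\le(t-s)/\ell$. Hence for $K>0$
\begin{equation}\label{tight:S}
\sup_{t\ge t_1}\P(S_t>K+2)\le4\sum_{N\ge1}e^{-(K+a\ell N)^2/(8N)}\le4e^{-a\ell K/4}\sum_{N\ge1}e^{-a^2\ell^2N/8},
\end{equation}
and the right-hand side tends to zero as $K\to\infty$.

1) For $h=0$ the condition in \eqref{drift} always holds. Divide \eqref{decomposition} with $s=t_1$ by $t$ and apply the ergodic theorem to $\eta$. This gives $\liminf_{t\to\infty}\Psi(Z_t)/t\ge2\kappa\eps^2$. The claim follows because $\Psi(z)-\log|z|$ is bounded.

2) By Lemma~\ref{apriori} there is a deterministic $\delta_1\in(0,r_0/2]$ with $|Z_t|\ge\delta_1$ for all $t\le t_1$. Fix $t>t_1$ and suppose that $|Z_t|<\delta_1$. Let $s\in[t_1,t)$ be the last time before $t$ at which $|Z_s|=\delta_1$. For $r\in[s,t]$ we have $|Z_r|\le r_0/2$, and hence $|Z_{r-\ell}|\le r_0$. So \eqref{drift} applies on $[s,t]$, and \eqref{decomposition} yields
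\[
\Psi(Z_t)\ge\log\delta_1-S_t-\eps^2\,N^*\circ\vartheta_{t-\ell},\qquad
N^*=\sup_{\tau\ge0}\int_{-\tau}^0(\eta\circ\vartheta_r-2\kappa)\,\dd r .
\]
Since $\E\eta\le\kappa$, the ergodic theorem shows that $N^*$ is finite almost surely. The law of $N^*\circ\vartheta_{t-\ell}$ does not depend on $t$. Together with \eqref{tight:S} this proves the claim.
\end{proof}

We can now answer the question of \cite{FGS}.

\begin{theorem}\label{main}
Let $n\ge3$ and $H\in(0,1)$, and let $V$ be as in Assumptions~\ref{ass:V}. For every sufficiently small $\eps>0$ there is $R_0<\infty$ such that, for all $R\in[R_0,\infty]$, the flow of \eqref{sde} with $\sigma=1$ has the following properties.
\begin{itemize}
\item[1)] For all $x\in\R^n$ and $v\neq0$,
\[
\liminf_{t\to\infty}\frac1t\log|D\varphi_t(x)v|\ge2\kappa\eps^2\qquad\text{almost surely.}
\]
\item[2)] For all $x\neq y$,
\[
\lim_{\delta\to0}\ \sup_{t\ge0}\ \P\big(|\varphi_t(x)-\varphi_t(y)|\le\delta\big)=0 .
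\]
\end{itemize}
\end{theorem}

\begin{proof}
Let $b^R=-\nabla(\chi(\cdot/R)U)$. This field and its first two derivatives are bounded uniformly in $R\geq1$. Define $\Gamma^R_h$ like $\Gamma_h$, with $b^R$ in place of $b$.

Put $X_t=\varphi_t(x)$. For 1) take $h=0$ and $Z_t=D\varphi_t(x)v$. For 2) take $h=1$ and $Z_t=\varphi_t(y)-\varphi_t(x)$. Then \eqref{eq:X} and \eqref{eq:Z} hold with
\[
\rho=\eps(b^R-b)(X),\qquad |Z|\rho'=\eps(\Gamma_h^R-\Gamma_h)(X,Z).
\]
We have $|\rho|+|\rho'|\le C_1\eps$, with $C_1$ depending only on $n$ and $\chi$. Lemma~\ref{apriori}\,2) applies to both $X$ and $X+hZ$. Hence for $t\ge t_0$ the residuals vanish unless $\Xi\circ\vartheta_t\ge R$. Assumptions~\ref{ass:res} therefore hold with
\[
\xi=C_1\eps^{-1}\mathbf 1_{\{\Xi\ge R\}} .
\]
Fix $\eps\le\eps_0$ and choose $R_0$ so that $\E\xi\le\xi_0/2$ for all $R\ge R_0$. Proposition~\ref{longtime} gives both statements.
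\end{proof}

For $H=\frac12$, recall that the statistical equilibrium $\mu_\omega$ is the almost sure weak limit of the images of the Gibbs measure $\mu$ under $\varphi_j(\vartheta_{-j}\omega,\cdot)$ as $j\to\infty$, see \cite{FGS}. Weak synchronization corresponds to $\mu_\omega$ being a Dirac mass.

\begin{corollary}
In the setting of Theorem~\ref{main}, the flow is not weakly asymptotically stable on any open set. If $H=\frac12$, the top Lyapunov exponent with respect to $\mu$ is positive, and $\mu_\omega$ has almost surely no atoms.
\end{corollary}

\begin{proof}
Weak asymptotic stability would give $\sup_t\P(|\varphi_t(x)-\varphi_t(y)|\le\delta)\ge\P(A)$ for some $x\neq y$ and all $\delta>0$. This contradicts part 2) of the theorem. The statement on the exponent follows from part 1) and Fubini's theorem. By the portmanteau theorem and Fatou's lemma,
\[
\E\,(\mu_\omega\otimes\mu_\omega)\{|x-y|<\delta\}\le\iint\sup_{t\ge0}\P\big(|\varphi_t(x)-\varphi_t(y)|\le\delta\big)\,\mu(\dd x)\mu(\dd y).
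\]
The right-hand side tends to zero with $\delta$, since $\mu$ has no atoms. Hence $\mu_\omega\otimes\mu_\omega$ almost surely gives no mass to the diagonal.
\end{proof}

\paragraph{Gradient systems of SPDEs.}
Consider for $u(t,\zeta)\in\R^n$, $\zeta\in\R/2\pi\mathbb Z$, the system
\begin{equation}\label{spde}
\dd u=\big[\nu\,\partial_\zeta^2u-\nabla V(u)\big]\dd t+\dd B+\sum_{j\ge1}\sqrt{q_j}\,e_j\,\dd B^j .
\end{equation}
We write $\|\cdot\|$ for the $L^2$-norm with respect to normalized Lebesgue measure, and $\langle u\rangle$ for the spatial mean. The $e_j$ are the non-constant orthonormal real eigenfunctions of $-\partial_\zeta^2$, with eigenvalues $\lambda_j\ge1$. The fractional Brownian motion $B^j$ is built from $W^j$ in the same way as $B$ from $W$. We assume $q_j\ge0$ and
\[
\sum_{j\ge1}q_j\lambda_j^{-2H'}<\infty\qquad\text{for some } H'\in(0,H).
\]
This covers trace-class noise for every $H$, and noise that is white in space for $H>\frac14$. As $\nabla V$ is Lipschitz, \eqref{spde} has a unique global mild solution for every initial value in $L^2$.

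\begin{theorem}\label{main:spde}
Let $n\ge3$ and $H\in(0,1)$. For every sufficiently small $\eps$ and every sufficiently large $R\le\infty$ there is $\nu_0$ such that the following holds for $\nu\ge\nu_0$. Let $u_0,w_0\in L^2$ with $w_0\ne0$ and $\|w_0-\langle w_0\rangle\|\le|\langle w_0\rangle|$, and let $u$ solve \eqref{spde} with $u(0)=u_0$.
\begin{itemize}
\item[1)] The solution $w$ of the linearization along $u$ with $w(0)=w_0$ satisfies
\[
\liminf_{t\to\infty}\frac1t\log\|w(t)\|\ge2\kappa\eps^2\qquad\text{almost surely.}
\]
\item[2)] The solution $u'$ of \eqref{spde} with $u'(0)=u_0+w_0$ satisfies
\[
\lim_{\delta\to0}\ \sup_{t\ge0}\ \P\big(\|u'(t)-u(t)\|\le\delta\big)=0 .
\]
\end{itemize}
\end{theorem}

\begin{proof}
Take $h=0$ for 1), and $h=1$ and $w=u'-u$ for 2). In both cases
\[
\partial_tw=\nu\,\partial_\zeta^2w-aw+\eps\Gamma_h^R(u,w),\qquad|\Gamma_h^R(u,w)|\le C_2|w| ,
\]
where $C_2$ depends only on $n$ and $\chi$. As in \cite{BN}, we project onto the kernel of the linear operator. Set
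\[
X=\langle u\rangle,\qquad Z=\langle w\rangle,\qquad \Lambda=\|w-Z\|/|Z| .
\]

The energy estimates for $w-Z$ and for $Z$ give
\[
\dot\Lambda\le-\nu\Lambda+\eps C_2(1+\Lambda)^2
\]
as long as $Z\neq0$. Let $\nu>4\eps C_2$. Then the bound $\Lambda\le1$ is preserved. Hence $|Z|$ decays at most exponentially and never vanishes, and
\[
\Lambda(t)\le e^{-\nu t}+4\eps C_2/\nu .
\]

Up to small terms, $u-X$ is a fast Ornstein--Uhlenbeck process. Let $\Theta^j$ be the variable of Lemma~\ref{lem:conv} for $B^j$ and the rate $\nu\lambda_j+a$. The mild formulation gives
\[
\|u(t)-X_t\|\le e^{-\nu t}\|u_0\|+C\eps/\nu+3\,\Theta^*\circ\vartheta_t,\qquad
\Theta^*=\Big(\sum_jq_j(\Theta^j)^2\Big)^{1/2}.
\]
By the same lemma, $\E\Theta^*\le C\nu^{-H}\big(\sum_jq_j\lambda_j^{-2H}\big)^{1/2}$.

The pair $(X,Z)$ solves \eqref{eq:X} and \eqref{eq:Z} with
\[
\rho=\eps\big(\langle b^R(u)\rangle-b(X)\big),\qquad
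|Z|\rho'=\eps\big(\langle\Gamma_h^R(u,w)\rangle-\Gamma_h(X,Z)\big).
\]
Since $\Lambda\le1$, we have $|\rho|+|\rho'|\le C_1\eps$ with $C_1$ depending only on $n$ and $\chi$. Moreover,
\[
|\Gamma^R_h(u,w)-\Gamma^R_h(X,Z)|\le C|w-Z|+C|u-X||Z| .
\]
So the residuals differ from those in the proof of Theorem~\ref{main} by at most $C\eps(\Lambda+\|u-X\|)$. Lemma~\ref{apriori}\,2) again applies to $X$ and $X+hZ$, because both are means of solutions of \eqref{spde}. For $t_0$ large, Assumptions~\ref{ass:res} thus hold with
\[
\xi=C\eps^{-1}\big(\mathbf 1_{\{\Xi\ge R\}}+\nu^{-1}+\Theta^*\big).
\]
Fix $\eps\le\eps_0$, then take $R$ and $\nu$ so large that $\E\xi\le\xi_0$. Both claims follow from Proposition~\ref{longtime} and $\|w\|\ge|Z|$.
\end{proof}

\appendix

\section{Positivity of the averaged drift}

This is the only place where the choice of the frequencies and the condition $n\ge3$ are essential.

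\begin{lemma}\label{lem:positive}
There are $\kappa>0$ and $r_0\in(0,1]$, depending only on $n$ and $H$, such that \eqref{g:positive} holds.
\end{lemma}

\begin{proof}
Write $z=(z',z_n)$ with $z'\in\R^m$, and $k=(\omega,\frac16)$. The odd moments of $\omega\cdot z'$ with respect to the weights $p_k$ vanish by symmetry. For the even ones we find $\sum_kp_k(\omega\cdot z')^2=|z'|^2/m$ and
\[
\sum_{k\in\cK}p_k(\omega\cdot z')^4=\frac{2\sum_{i\le m}z_i^4}{m(m+2)}+\frac{3|z'|^4-2\sum_{i\le m}z_i^4}{m(m+2)}=\frac{3|z'|^4}{m(m+2)} .
\]
Differentiating $\Psi$ in \eqref{def:g} gives $g_0(z)=\frac{c_H}2P(z)/(z\cdot Qz)^2$, where
\[
P(z)=\sum_{k\in\cK}p_k(k\cdot z)^2\big[(k\cdot Qk)(z\cdot Qz)-2(k\cdot Qz)^2\big].
\]
Here $k\cdot Qk=\frac74$ and
\[
(k\cdot z)(k\cdot Qz)=(\omega\cdot z')^2+\tfrac{14}3(\omega\cdot z')z_n+\tfrac34z_n^2 .
\]
Therefore
\begin{align*}
P(z)&=\frac74\big(|z'|^2+27z_n^2\big)\Big(\frac{|z'|^2}m+\frac{z_n^2}{36}\Big)-\frac{6|z'|^4}{m(m+2)}-\frac{419}{9m}|z'|^2z_n^2-\frac98z_n^4\\
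&=\frac1m\Big(\frac74-\frac6{m+2}\Big)|z'|^4+\Big(\frac{25}{36m}+\frac7{144}\Big)|z'|^2z_n^2+\frac3{16}z_n^4 .
\end{align*}
For $m\ge2$ all three coefficients are positive. Thus $g_0$ is positive, continuous and homogeneous of degree zero on $\R^n\setminus\{0\}$. Let $5\kappa$ be its minimum.

Finally, $|e^{ik\cdot z}-1|^2=(k\cdot z)^2+\cO(|z|^4)$ and $|\partial_k^2\Psi(z)|\le C|z|^{-2}$. Hence $|g_1(z)-g_0(z)|\le C|z|^2$, and it remains to choose $r_0$ with $Cr_0^2\le\kappa$.
\end{proof}

\section{A pathwise bound for stochastic convolutions}

As in \cite{BN}, we estimate the convolution by an integration by parts. We need a majorant that is stationary in time.

\begin{lemma}\label{lem:conv}
For $\lambda>0$ let $\Theta_\lambda=\sup_{\tau\ge0}e^{-\lambda\tau/2}|B_{-\tau}|$. Then $\E\Theta_\lambda^2=C\lambda^{-2H}$, and
\[
\Big|\int_0^te^{-\lambda(t-r)}\,\dd B_r\Big|\le3\,\Theta_\lambda\circ\vartheta_t\qquad\text{for all } t\ge0 .
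\]
\end{lemma}

\begin{proof}
Self-similarity gives $\E\sup_{0\le\tau\le j}|B_{-\tau}|^2=Cj^{2H}$. Multiplying by $e^{-(j-1)}$ and summing over $j\ge1$ shows that $\E\Theta_1^2<\infty$. Again by self-similarity, $\Theta_\lambda$ has the law of $\lambda^{-H}\Theta_1$. Integration by parts yields
\[
\int_0^te^{-\lambda(t-r)}\,\dd B_r=e^{-\lambda t}(B_t-B_0)+\lambda\int_0^te^{-\lambda\tau}(B_t-B_{t-\tau})\,\dd\tau .
\]
The bound now follows from $|B_t-B_{t-\tau}|\le e^{\lambda\tau/2}\,\Theta_\lambda\circ\vartheta_t$.
\end{proof}

\end{document}
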